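\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Metabelian groups whose cohomology is detected by their finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group lies in Serre's class $\cA_n$ if its cohomology with finite coefficients agrees with that of its profinite completion up to dimension $n$. For every $n$ we determine which finitely generated metabelian groups belong to $\cA_n$. The case $n=2$ identifies those for which every extension with finite kernel is residually finite. We also prove that a finitely generated abelian-by-polycyclic group lies in all of the classes $\cA_n$ if and only if it has finite rank.
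\end{abstract}

\section{Introduction}

Let $G$ be a group and $\hat G$ its profinite completion. Following Serre \cite[I.2.6]{serre}, we say that $G$ belongs to $\cA_n$ if the natural map $H^i_c(\hat G,M)\to H^i(G,M)$ is bijective for all $i\leq n$ and all finite $G$-modules $M$. A group lying in every $\cA_n$ is called \emph{good}. The first condition that is not automatic is $\cA_2$, and it has a purely group-theoretic meaning. A residually finite group $G$ is in $\cA_2$ precisely when every extension of a finitely generated residually finite group by $G$ is residually finite \cite[Section 2]{lorensen}. Such groups were studied by J.~Corson and T.~Ratkovich \cite{corson}, and we adopt K.~Lorensen's name for them, \emph{highly residually finite}.

Finitely generated metabelian groups are residually finite, by a theorem of P.~Hall \cite{hall59}. However, only partial information has been available about their position among the classes $\cA_n$. On the positive side, polycyclic groups are good \cite{serre}. Also, finitely presented metabelian groups lie in $\cA_2$, since J.~Groves \cite{groves} showed that finitely presented centre-by-metabelian groups are residually finite. On the negative side, A.~Teixeira and D.~Kochloukova \cite{tk} exclude many wreath products from $\cA_2$, a phenomenon that goes back to Hall's centre-by-metabelian groups \cite{hall54}. To our knowledge, no necessary and sufficient condition has been given, even for $n=2$.

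The purpose of this article is to supply such a condition for every $n$. Let $Q$ be a finitely generated abelian group and $A$ a finitely generated $\Z Q$-module. For each prime $p$, put
$$V_p(A)=\{\chi\in\Hom(Q,\bar\F_p^{\times}) : \chi(\Ann A)=0\},$$
where a character is extended to a ring homomorphism $\Z Q\to\bar\F_p$. We call $A$ \emph{quasi-$n$-tame at $p$} if all the fibres of the map
$$V_p(A)^n\longrightarrow \Hom(Q,\bar\F_p^{\times}),\qquad (\chi_1,\dots,\chi_n)\longmapsto \chi_1\cdots\chi_n,$$
are finite. If this holds for every $p$, we call $A$ \emph{quasi-$n$-tame}.

\begin{theoremA}
Let $A\rightarrowtail G\twoheadrightarrow Q$ be a group extension with $G$ finitely generated and $A$ and $Q$ abelian. The following statements are equivalent for each $n\geq 1$.
\begin{enumerate}
\item[(i)] The group $G$ belongs to $\cA_n$.
\item[(ii)] The group $H^i(G,M)$ is finite for all $i\leq n$ and all finite $G$-modules $M$.
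\item[(iii)] The $\Z Q$-module $A$ is quasi-$n$-tame.
\end{enumerate}
\end{theoremA}

The extension is not assumed to split. It follows that every metabelian group of type ${\rm FP}_n$ lies in $\cA_n$, and that membership in $\cA_n$ can be decided from a presentation of $A$.

Theorem A is a profinite counterpart of the ${\rm FP}_n$-conjecture of R.~Bieri and J.~Groves \cite{bg}, whose case $n=2$ is the theorem of Bieri and R.~Strebel \cite{bs}. That conjecture relates the property ${\rm FP}_n$ to $n$-tameness, that is, to the finite generation of the tensor powers of $A$ up to the $n$th. In geometric terms, tameness asks a multiplication morphism to be finite, whereas our condition asks it only to be quasi-finite.

Our use of exterior and tensor powers in the Lyndon--Hochschild--Serre spectral sequence comes from \cite{bg}, and from the work of J.~King \cite{king} and Kochloukova \cite{koch} on metabelian pro-$p$ groups. A related comparison in dimension two, for finitely presented metabelian groups, is due to S.~Ivanov and R.~Mikhailov \cite{im}. The new difficulty is that the relevant modules need not be finitely generated over $\Z Q$. In Section 3 we overcome it by treating them as modules over rings of symmetric tensors, where the Artin--Rees lemma is available. Theorem A and its consequences are then proved in Section 4.

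In the last section we allow $Q$ to be polycyclic, and we determine which of the resulting groups are good.

\begin{theoremB}
Let $A\rightarrowtail G\twoheadrightarrow Q$ be a group extension with $G$ finitely generated, $A$ abelian and $Q$ polycyclic of Hirsch length $h$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The group $G$ is good.
\item[(ii)] The group $G$ belongs to $\cA_{h+1}$.
\item[(iii)] The group $G$ has finite rank.
\end{enumerate}
\end{theoremB}

The bound $h+1$ is sharp. The main content of Theorem B is that (ii) implies (iii); for the cohomology of completions of soluble groups of finite rank, compare \cite{kw}. We do not settle the corresponding problems for arbitrary soluble groups.

\begin{notation}
We write $U\leq_f G$ for a subgroup of finite index, and $H^*_c$ for continuous cohomology. Rank means Pr\"ufer rank. When a prime $p$ is fixed, we put $k=\F_p$ and $\Omega=\bar\F_p$, and unadorned tensor products are over $k$. If $A$ is an abelian group, then $A[p]=\{x\in A: px=0\}$.
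\end{notation}

\section{Criteria for membership in the classes $\cA_n$}

We begin with Serre's description of $\cA_n$, in a form that involves only trivial coefficients.

\begin{lemma}[Serre]\label{serre}
A group $G$ belongs to $\cA_n$ if and only if, for every $U\leq_f G$, every prime $p$ and every $i$ with $1\leq i\leq n$, each element of $H^i(U,\F_p)$ restricts to zero on some subgroup of finite index in $U$.
\end{lemma}

\begin{proof}
By \cite[I.2.6, Exercise 1]{serre}, $G$ is in $\cA_n$ if and only if each element of $H^i(G,M)$, for $M$ finite and $1\leq i\leq n$, restricts to zero on a subgroup of finite index. Applying this to the module coinduced from $U$ and using Shapiro's lemma gives the stated condition.

Conversely, assume that condition, and pass to a subgroup of finite index that acts trivially on $M$. Choose $M'\leq M$ of prime index. On a further subgroup of finite index, the image of our class in the cohomology of $M/M'$ vanishes, so the class comes from the cohomology of $M'$. Induction on $|M|$ completes the proof.
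\end{proof}

In particular, $\cA_n$ is closed under passage to subgroups of finite index. For finitely generated groups there is also a simple necessary condition.

\begin{lemma}\label{finite}
If $G$ is a finitely generated group in $\cA_n$, then $H^i(G,M)$ is finite for all $i\leq n$ and all finite $G$-modules $M$.
\end{lemma}

\begin{proof}
Since $\hat G$ has only countably many open subgroups, $H^i_c(\hat G,M)$ is countable. On the other hand, $H^i(G,M)$ is the Pontryagin dual of the discrete torsion group $H_i(G,M^{\vee})$, where $M^{\vee}=\Hom(M,\mathbb Q/\Z)$. Hence it is profinite. A countable profinite group is finite.
\end{proof}

We will need the mod $p$ homology of an abelian group $A$ as a functor of $A$. For $a,b\geq 0$, set
$$T_{a,b}(A)=\Lambda^a(A/pA)\otimes\Gamma^b(A[p]).$$
Here $\Gamma^b(W)=(W^{\otimes b})^{\Sym(b)}$ is the $b$th divided power of a vector space $W$.

\begin{proposition}[Cartan; Ivanov, Zaikovskii]\label{cartan}
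The functor $A\mapsto H_t(A,k)$ on abelian groups has a finite filtration by subfunctors whose factors are the $T_{a,b}$ with $a+2b=t$, each occurring once. Moreover, the Pontryagin product embeds $\Lambda^t(A/pA)$ naturally in $H_t(A,k)$.
\end{proposition}

For odd $p$ the first assertion is \cite[V.6.6]{brown}, and for $p=2$ it is proved in \cite{iz}. The second assertion is \cite[V.6.4]{brown}.

Now let $A\rightarrowtail G\twoheadrightarrow Q$ be an extension with $G$ finitely generated, $A$ abelian and $Q$ polycyclic. Recall that $\Z Q$ is noetherian and that $A$ is a finitely generated $\Z Q$-module \cite{hall54}. For $U\leq_f G$, we write
$$A_U=U\cap A\qquad\mbox{and}\qquad Q_U=UA/A.$$
The following criterion will give the positive halves of both of our theorems.

\begin{proposition}\label{criterion}
With this notation, suppose that for every $U\leq_f G$, every prime $p$, and all $s,a,b\geq 0$ with $a+b\geq 1$ and $s+a+2b\leq n$, there is a $\Z Q_U$-submodule $B$ of finite index in $A_U$ such that the map
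$$H_s(Q_U,T_{a,b}(B))\longrightarrow H_s(Q_U,T_{a,b}(A_U))$$
is zero. Then $G$ belongs to $\cA_n$.
\end{proposition}

\begin{proof}
Fix $p$, and consider inverse systems $(X_U)$ of abelian groups indexed by the subgroups $U\leq_f G$. Call such a system \emph{null} if for every $U$ there is $V\leq_f U$ for which $X_V\to X_U$ is zero. Subsystems, quotients and extensions of null systems are null.

We claim that the system $H_s(Q_U,T_{a,b}(A_U))$ is null whenever $1\leq s+a+2b\leq n$. If $a=b=0$, this follows from Lemma \ref{serre} by duality, because $Q_U$ is good and $H^s(Q_U,k)$ is finite. Otherwise, let $B$ be as in the hypothesis. The group $U/B$ is polycyclic, and so residually finite. Since $A_U/B$ is finite, there is $V\leq_f U$ with $A_V\leq B$. The transition map from $V$ to $U$ then factors through $H_s(Q_U,T_{a,b}(B))$, and hence is zero. This proves the claim.

By Proposition \ref{cartan}, the systems $H_s(Q_U,H_t(A_U,k))$ are null for $1\leq s+t\leq n$. The Lyndon--Hochschild--Serre spectral sequence of $A_U\rightarrowtail U\twoheadrightarrow Q_U$ is natural in $U$. Therefore $H_i(U,k)$ is null for $1\leq i\leq n$. Dualizing, we obtain the condition of Lemma \ref{serre}.
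\end{proof}

\section{Quasi-tame modules and symmetric tensors}

Throughout this section, $Q$ is a finitely generated abelian group, $A$ is a finitely generated $\Z Q$-module and $p$ is a prime. For a character $\chi:Q\to\Omega^{\times}$, let $\Omega_\chi$ be the corresponding one-dimensional module. Since $A$ is finitely generated, Nakayama's lemma shows that
\begin{equation}\label{support}
\chi\in V_p(A)\iff A\otimes_{\Z Q}\Omega_\chi\neq 0.
\end{equation}
Every such $A$ is quasi-$1$-tame. We record two further elementary properties.

\begin{lemma}\label{inherit}
Assume that $A$ is quasi-$n$-tame at $p$.
\begin{enumerate}
\item[(i)] If $1\leq d\leq n$, then $A$ is quasi-$d$-tame at $p$.
\item[(ii)] If $Q_0\leq_f Q$ and $A_0$ is a $\Z Q_0$-submodule of $A$, then $A_0$ is quasi-$n$-tame at $p$ as a $\Z Q_0$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $V_p(A)$ is not empty. Extend each $d$-tuple to an $n$-tuple by repeating one fixed element of $V_p(A)$.

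(ii) The ring $\Z Q/\Ann A$ is integral over the image of $\Z Q_0$. Hence every character in $V_p(A_0)$ extends to a character in $V_p(A)$. Thus an $n$-tuple in $V_p(A_0)$ with product $\chi_0$ lifts to an $n$-tuple in $V_p(A)$ whose product extends $\chi_0$. As $\chi_0$ has only finitely many extensions to $Q$, there are only finitely many such tuples.
\end{proof}

The next proposition is the heart of the article.

\begin{proposition}\label{artinrees}
Let $a,b,s\geq 0$ with $d=a+b\geq 1$, and assume that $A$ is quasi-$d$-tame at $p$.
\begin{enumerate}
\item[(i)] The group $H_s(Q,T_{a,b}(A)\otimes M)$ is finite for every finite $kQ$-module $M$.
\item[(ii)] There is a submodule $B$ of finite index in $A$ such that the map $H_s(Q,T_{a,b}(B))\to H_s(Q,T_{a,b}(A))$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R=\Z Q/(\Ann A+p\Z Q)$ and $D=R^{\otimes d}$. Let $S$ be the ring of invariants of $\Sym(a)\times\Sym(b)$ in $D$. By Noether's theorem on invariants, $S$ is a finitely generated $k$-algebra and $D$ is a finitely generated $S$-module. The rule $q\mapsto q\otimes\cdots\otimes q$ defines a ring homomorphism $\Delta:kQ\to S$.

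The $R$-modules $A/pA$ and $A[p]$ are finitely generated. Hence
$$E=(A/pA)^{\otimes a}\otimes A[p]^{\otimes b}$$
is finitely generated over $D$, and so over $S$. The diagonal action of $Q$ on $E$ is the action through $\Delta$, and $\Sym(a)\times\Sym(b)$ acts on $E$ by $S$-linear maps.

For any vector space $W$, in any characteristic, the operator $\sum_{\sigma}{\rm sgn}(\sigma)\sigma$ on $W^{\otimes a}$ has image naturally isomorphic to $\Lambda^aW$. We may therefore identify $T=T_{a,b}(A)$ with the image of $E^{\Sym(b)}$ under this operator, applied to the first $a$ factors. In this way $T$ becomes an $S$-submodule of $E$, and in particular a finitely generated $S$-module. The identification is natural in $A$.

Let $J$ be an ideal of finite index in $kQ$. We claim that
\begin{equation}\label{fin}
S/\Delta(J)S\ \mbox{ and }\ D/\Delta(J)^eD\ \mbox{ are finite for all } e\geq 1.
\end{equation}
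The ring homomorphisms $D\to\Omega$ correspond to the $d$-tuples in $V_p(A)$. Such a homomorphism kills $\Delta(J)$ exactly when the product of the tuple kills $J$. Only finitely many characters kill $J$, so by quasi-tameness only finitely many homomorphisms $D\to\Omega$ kill $\Delta(J)$. The same is true of $S$, because every homomorphism $S\to\Omega$ extends to $D$. Now (\ref{fin}) follows from the Nullstellensatz.

(i) Let $M'$ be $M$ with each $q\in Q$ acting as $q^{-1}$, and let $J=\Ann M'$. Then
$$H_s(Q,T\otimes M)\cong\Tor_s^{kQ}(M',T).$$
Computing the right-hand side from a resolution of $M'$ by finitely generated free $kQ$-modules, we see that it is a finitely generated $S$-module. It is annihilated by $\Delta(J)$, so it is finite by (\ref{fin}).

(ii) Let $I$ be the augmentation ideal of $kQ$, and put $\mathfrak j=\Delta(I)S$. Choose a resolution $F_*$ of $k$ by finitely generated free $kQ$-modules, and let $r$ be the rank of $F_s$. The cycles of $F_*\otimes_{kQ}T$ in dimension $s$ form an $S$-submodule $Z$ of $T^r\subseteq E^r$. Since $I$ annihilates $H_s(Q,T)$, the elements of $\mathfrak jZ$ are boundaries. By the Artin--Rees lemma over $S$, there is $e\geq 1$ such that
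\begin{equation}\label{ar}
Z\cap\mathfrak j^eE^r\subseteq\mathfrak jZ.
\end{equation}

Define
$$\mathfrak a=\{x\in\Z Q: x\otimes 1\otimes\cdots\otimes 1\in\mathfrak j^eD\}.$$
By (\ref{fin}), this is an ideal of finite index in $\Z Q$. The Artin--Rees lemma over $\Z Q$ supplies $f\geq 1$ with $\mathfrak a^fA\cap A[p]\subseteq\mathfrak aA[p]$. Put $B=\mathfrak a^fA$. This submodule has finite index, because each $\mathfrak a^iA/\mathfrak a^{i+1}A$ is a finitely generated module over the finite ring $\Z Q/\mathfrak a$.

The image of $B/pB$ in $A/pA$ lies in $\mathfrak a(A/pA)$, and $B[p]\subseteq\mathfrak aA[p]$. Looking at the first tensor factor, we conclude that the image of $(B/pB)^{\otimes a}\otimes B[p]^{\otimes b}$ in $E$ lies in $\mathfrak j^eE$. Consequently every $s$-cycle of $F_*\otimes_{kQ}T_{a,b}(B)$ is mapped into $Z\cap\mathfrak j^eE^r$. By (\ref{ar}), its image is a boundary.
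\end{proof}

We now turn to what happens when quasi-tameness fails. Some care is needed, since an infinite fibre may consist entirely of tuples with repeated entries.

\begin{proposition}\label{infinite}
Suppose that $m\geq 2$ and that $A$ is quasi-$(m-1)$-tame at $p$ but not quasi-$m$-tame at $p$. Then there is a finite $kQ$-module $M$ such that $H_0(Q,\Lambda^m(A/pA)\otimes M)$ is infinite.
\end{proposition}

\begin{proof}
Choose a character $\chi$ that is the product of infinitely many $m$-tuples in $V_p(A)$. Its values lie in a finite field $K$. Let $M$ be $K$ with each $q\in Q$ acting as $\chi(q)^{-1}$, and put $W=A\otimes_{\Z}\Omega$. After extending scalars from $K$ to $\Omega$ and dualizing, it suffices to find infinitely many linearly independent functionals $\phi:\Lambda^m_{\Omega}W\to\Omega$ such that
\begin{equation}\label{eigen}
\phi\circ\Lambda^m(q)=\chi(q)\phi\qquad\mbox{for all } q\in Q.
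\end{equation}

For $\psi\in V_p(A)$, let $\mathfrak m_\psi$ be the corresponding maximal ideal of $\Omega Q$. By (\ref{support}), it lies in the support of $W$. Call $\psi$ \emph{isolated} if the dimension of $W/\mathfrak m_\psi^jW$ is bounded as $j$ varies. In that case Nakayama's lemma shows that a power of $\mathfrak m_\psi$ annihilates the localization of $W$ at $\mathfrak m_\psi$. Thus $\mathfrak m_\psi$ is minimal in the support of $W$, and so there are only finitely many isolated characters. If $\psi$ is not isolated, then $W$ has quotient modules of every finite dimension that are annihilated by a power of $\mathfrak m_\psi$.

Since $A$ is quasi-$(m-1)$-tame at $p$, any given character occurs in only finitely many $m$-tuples with product $\chi$. Hence there are infinitely many multisets $\mu=\{\chi_1,\dots,\chi_m\}$ of non-isolated characters with product $\chi$.

Fix such a $\mu$. For each character $\psi$ occurring in it, choose a quotient $W_\psi$ of $W$ that is annihilated by a power of $\mathfrak m_\psi$ and whose dimension is the multiplicity of $\psi$ in $\mu$. By the Chinese remainder theorem, $W$ maps onto the $m$-dimensional module $\bigoplus_\psi W_\psi$. Taking $m$th exterior powers gives a nonzero functional $\phi_\mu$ with
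$$\phi_\mu\circ\Lambda^m(u)=\chi_1(u)\cdots\chi_m(u)\,\phi_\mu\qquad\mbox{for all } u\in\Omega Q.$$
In particular, $\phi_\mu$ satisfies (\ref{eigen}).

Distinct multisets give distinct functions $u\mapsto\chi_1(u)\cdots\chi_m(u)$. Indeed, given two multisets, choose $u$ at which the characters involved take distinct values, and evaluate at $u+z$ for $z\in\Omega$. The resulting polynomials $\prod_i(\chi_i(u)+z)$ are different. Thus the $\phi_\mu$ are common eigenvectors of the operators dual to the $\Lambda^m(u)$, with distinct systems of eigenvalues. They are therefore linearly independent.
\end{proof}

\section{Metabelian groups in the classes $\cA_n$}

We are now in a position to prove our main result.

\begin{proof}[Proof of Theorem A]
((i)$\Longrightarrow$(ii)) This is Lemma \ref{finite}.

((ii)$\Longrightarrow$(iii)) Suppose that $A$ is not quasi-$n$-tame at some prime $p$. Let $m$ be the least integer for which $A$ is not quasi-$m$-tame at $p$, so that $2\leq m\leq n$. Take $M$ as in Proposition \ref{infinite}, and consider the spectral sequence
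$$E^2_{s,t}=H_s(Q,H_t(A,k)\otimes M)\Longrightarrow H_{s+t}(G,M).$$

If $a+2b\leq m$ and $(a,b)\neq(m,0)$, then $a+b\leq m-1$. For these pairs the group $H_s(Q,T_{a,b}(A)\otimes M)$ is finite for every $s$. This is clear if $a=b=0$, and otherwise it is Proposition \ref{artinrees}(i). On the other hand, $H_0(Q,T_{m,0}(A)\otimes M)$ is infinite. The long exact sequences arising from Proposition \ref{cartan} now show that $E^2_{s,t}$ is finite for all $s$ and all $t<m$, while $E^2_{0,m}$ is infinite.

The differentials arriving at position $(0,m)$ start in rows $t<m$, and there are finitely many of them. Hence $E^\infty_{0,m}$ is infinite, and so is $H_m(G,M)$. By duality $H^m(G,M^{\vee})$ is infinite, contradicting (ii).

((iii)$\Longrightarrow$(i)) Let $U\leq_f G$. By Lemma \ref{inherit}, the $\Z Q_U$-module $A_U$ is quasi-$d$-tame for $1\leq d\leq n$. Proposition \ref{artinrees}(ii), applied to $Q_U$ and $A_U$, therefore verifies the hypothesis of Proposition \ref{criterion}.
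\end{proof}

Groups of type ${\rm FP}_n$ satisfy statement (ii) of the theorem, which yields our first corollary.

\begin{corollary}
Every metabelian group of type ${\rm FP}_n$ belongs to $\cA_n$.
\end{corollary}

In dimension two the theorem can be stated without reference to cohomology.

\begin{corollary}\label{hrf}
Let $G$, $A$ and $Q$ be as in Theorem A. The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every extension $N\rightarrowtail E\twoheadrightarrow G$ with $N$ finitely generated and residually finite has $E$ residually finite.
\item[(ii)] Every extension $F\rightarrowtail E\twoheadrightarrow G$ with $F$ finite has $E$ residually finite.
\item[(iii)] The set $V_p(A)\cap\chi V_p(A)^{-1}$ is finite for every prime $p$ and every character $\chi:Q\to\bar\F_p^{\times}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $G$ is residually finite \cite{hall59}. Hence, by \cite[Section 2]{lorensen}, each of (i) and (ii) is equivalent to $G$ lying in $\cA_2$. Statement (iii) says that $A$ is quasi-$2$-tame.
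\end{proof}

Although infinitely many primes are involved, the criterion is effective.

\begin{corollary}
In the setting of Theorem A, there is an algorithm that decides whether $G$ belongs to $\cA_n$, given $n$, a finite presentation of $Q$ and a finite presentation of the $\Z Q$-module $A$.
\end{corollary}

\begin{proof}
Represent a character by its values on the given generators of $Q$. By (\ref{support}), membership in $V_p(A)$ is a rank condition on the presentation matrix of $A$. It is therefore expressed by a formula in the language of rings that does not depend on $p$.

A definable set is finite if and only if all its coordinate projections are finite. A definable subset $X$ of an algebraically closed field $L$ is finite or cofinite, so it is infinite if and only if $X+X=L$. We can thus write down a single sentence that holds in $\bar\F_p$ exactly when $A$ is quasi-$n$-tame at $p$. A sentence holds in every $\bar\F_p$ if and only if it holds in every algebraically closed field, and the theory of algebraically closed fields is decidable.
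\end{proof}

We close the section with three examples. The first shows that metabelian groups distinguish all of the classes $\cA_n$ with $n\geq 1$.

\begin{example}
Let $c_1,\dots,c_h$ be distinct elements of $\F_p$, where $h\geq 1$, and put
$$A=\F_p[t,(t-c_1)^{-1},\dots,(t-c_h)^{-1}].$$
Let the $i$th generator of $Q=\Z^h$ act as multiplication by $t-c_i$. Then $V_\ell(A)$ is empty for $\ell\neq p$, and $V_p(A)$ consists of the points $(\tau-c_1,\dots,\tau-c_h)$ with $\tau\in\Omega\setminus\{c_1,\dots,c_h\}$.

The product of the points with parameters $\tau_1,\dots,\tau_n$ lists the values of the polynomial $\prod_j(\tau_j-z)$ at $z=c_1,\dots,c_h$. If $n\leq h$, these values determine the polynomial. If $n>h$, the multiplication map sends an $n$-dimensional variety to an $h$-dimensional one, and so has an infinite fibre. Hence $A\rtimes Q$ belongs to $\cA_h$ but not to $\cA_{h+1}$. This group has infinite rank, so the bound in Theorem B cannot be lowered.
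\end{example}

The second example is highly residually finite, although it neither has finite rank nor is finitely presented.

\begin{example}
Let $Q$ be free abelian on $x$ and $y$. Put $f=y(1+x)-(1+x+x^2)$ and $A=\Z Q/(f)$. Over every $\bar\F_p$ the polynomial $f$ is irreducible, and its Newton polygon has vertices $(0,0)$, $(2,0)$, $(1,1)$ and $(0,1)$. This polygon is not a translate of its negative. Therefore the irreducible curves $V_p(A)$ and $\chi V_p(A)^{-1}$ are always distinct, and they meet in a finite set. By Corollary \ref{hrf}, the group $G=A\rtimes Q$ is highly residually finite.

Now regard $A$ as a subring of $\mathbb Q(x)$. The valuations at $1+x+x^2$ and at $1+x$ show, respectively, that $A$ is not finitely generated over $\Z[x^{\pm1},y]$ and not finitely generated over $\Z[x^{\pm1},y^{-1}]$. By the criterion of Bieri and Strebel \cite{bs}, $G$ is not finitely presented.
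\end{example}

Finally, the equivalence of (i) and (ii) in Theorem A fails in derived length three.

\begin{example}
H.~Abels \cite{abels} constructed a finitely presented soluble subgroup $\Gamma$ of ${\rm GL}_4(\Z[1/p])$, of derived length three, with centre $\Z[1/p]$. The quotient $G=\Gamma/\Z$ is finitely presented, so it satisfies (ii) for $n=2$. Consider the central extension
$$\Z/p\Z\rightarrowtail\Gamma/p\Z\twoheadrightarrow G.$$
Its kernel lies in the divisible group $\Z[1/p]/p\Z$, and hence in every subgroup of finite index. So the extension does not split over any subgroup of finite index in $G$. By Lemma \ref{serre}, $G$ is not in $\cA_2$.
\end{example}

\section{Abelian-by-polycyclic groups that are good}

In this section $A\rightarrowtail G\twoheadrightarrow Q$ is an extension as in Theorem B, and we use the notation $A_U$, $Q_U$ of Section 2. We rely on the following two results.

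\begin{theorem}[Hall \cite{hall59}]\label{hall}
The group $A$ contains a free abelian subgroup $F$ such that $A/F$ is a $\pi$-torsion group for some finite set $\pi$ of primes.
\end{theorem}

\begin{theorem}[Segal \cite{segal}]\label{segal}
A finitely generated extension of an abelian $p$-group by a polycyclic group has a subgroup of finite index that is residually a finite $p$-group.
\end{theorem}

They allow us to detect infinite rank at a single prime.

\begin{lemma}\label{setup}
If $G$ has infinite rank, then there are a prime $p$ and a subgroup $U\leq_f G$ containing $pA$ with the following properties.
\begin{enumerate}
\item[(i)] The group $Q_U$ is poly-$\Z$.
\item[(ii)] The group $\widehat{Q_U}$ has a closed normal pro-$p'$ subgroup $O$ such that $P=\widehat{Q_U}/O$ is a pro-$p$ group.
\item[(iii)] If $W=A_U/pA$ and $I$ is the augmentation ideal of $kQ_U$, then $\dim W/I^jW\geq j$ for all $j\geq 1$.
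\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A/pA$ is finite for every $p$. With $F$ and $\pi$ as in Theorem \ref{hall}, we have $F/pF\cong A/pA$ for $p\notin\pi$. Hence $A$ has finite torsion-free rank. The torsion subgroup $A_0$ of $A$ has finite exponent, since $A$ is a noetherian module. As $A_0/pA_0$ embeds in $A/pA$ for every $p$, the group $A_0$ is finite. Thus $A$ and $G$ have finite rank, a contradiction. We may therefore fix $p$ with $A/pA$ infinite.

By Mal'cev's theorem, there is $Q_1\leq_f Q$ whose commutator subgroup $N$ is nilpotent. Let $Q_2$ be the centralizer of $N/[N,N]N^p$ in $Q_1$. Take a finite quotient of $Q_2$, and factor out the $p'$-part of the image of $N$. The image of $N$ is then a $p$-group on whose Frattini quotient $Q_2$ acts trivially. So $Q_2$ acts on it as a $p$-group, and the resulting quotient of $Q_2$ is nilpotent. It follows that every finite quotient of $Q_2$ has a normal $p$-complement. Hence (ii) holds whenever $Q_U\leq Q_2$.

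Applying Theorem \ref{segal} to $G/pA$ and intersecting subgroups of finite index, we find $U\geq pA$ that satisfies (i) and (ii) and for which $U/pA$ is residually a finite $p$-group. The last property gives $\bigcap_jI^jW=0$. Now $W$ is infinite, whereas each $W/I^jW$ is finite. The chain of submodules $I^jW$ is therefore strictly descending, which proves (iii).
\end{proof}

The proof of Theorem B compares the growth of $W$ with that of the group algebra.

\begin{proof}[Proof of Theorem B]
((i)$\Longrightarrow$(ii)) This is trivial.

((iii)$\Longrightarrow$(i)) Let $U\leq_f G$ and let $p$ be a prime. The torsion subgroup of $A_U$ has finite exponent, so there is $e\geq 1$ such that $B=p^eA_U$ has no $p$-torsion. Since $A_U$ has finite rank, $B$ has finite index in $A_U$. We have $B[p]=0$, and the map $B/pB\to A_U/pA_U$ is zero. Hence $T_{a,b}(B)\to T_{a,b}(A_U)$ is zero whenever $a+b\geq 1$. By Proposition \ref{criterion}, $G$ lies in $\cA_n$ for every $n$.

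((ii)$\Longrightarrow$(iii)) Put $n=h+1$, and suppose that $G$ is in $\cA_n$ but has infinite rank. Then $Q$ is infinite, so $n\geq 2$. Choose $p$ and $U$ as in Lemma \ref{setup}, and retain its notation. The group $U$ is also in $\cA_n$. By Lemma \ref{finite} and duality, the profinite homology groups $H_t(\hat U,k)$ are finite for $t\leq n$.

Let $\bar A$ be the closure of $A_U$ in $\hat U$, and let $N_t$ be the module of $O$-coinvariants of $H_t(\bar A,k)$. Since $O$ is a pro-$p'$ group, the spectral sequence of $\bar A\rightarrowtail\hat U\twoheadrightarrow\widehat{Q_U}$ (see \cite[Section 7.2]{rz}) takes the form
$$E^2_{s,t}=H_s(P,N_t)\Longrightarrow H_{s+t}(\hat U,k).$$
The pro-$p$ group $P$ has finite rank, so $k[[P]]$ is noetherian \cite[Chapter 7]{ddms}. Consequently $H_s(P,N)$ is finite for every finitely generated $k[[P]]$-module $N$.

We claim that $N_t$ is finitely generated for all $t\leq n$. If this is known in all rows below row $t$, then every entry in those rows is finite. Since $E^\infty_{0,t}$ is finite, so is $E^2_{0,t}=H_0(P,N_t)$. Nakayama's lemma for profinite modules then shows that $N_t$ is finitely generated, and the claim follows by induction. Let $r$ be the size of a finite generating set of $N_n$.

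Put $W_j=W/I^jW$. The quotient of $U$ by the kernel of $A_U\to W_j$ is polycyclic, and hence residually finite. So $A_U\to W_j$ extends to a continuous equivariant surjection $\bar A\to W_j$. The group $Q_U$ acts on $W_j$ through a finite $p$-group, and thus $O$ acts trivially on $W_j$. Therefore the image $Y_j$ of $H_n(\bar A,k)$ in $H_n(W_j,k)$ is a quotient of $N_n$. In particular, $Y_j$ is generated by $r$ elements as a $kQ_U$-module.

By Proposition \ref{cartan}, $Y_j$ contains $\Lambda^nW_j$. Hence Lemma \ref{setup}(iii) gives
\begin{equation}\label{lower}
\dim Y_j\geq\binom{j}{n}.
\end{equation}

For an upper bound, note that $W_j$ has a series of length $j$ whose factors are trivial modules. Thus $I^{nj}$ annihilates $W_j^{\otimes d}$ for every $d\leq n$. By Proposition \ref{cartan}, $H_n(W_j,k)$ has a filtration with at most $n$ factors, each a subquotient of such a tensor power. So $I^{n^2j}$ annihilates $Y_j$.

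Since $Q_U$ is poly-$\Z$, there are $g_1,\dots,g_h\in Q_U$ such that every element of $Q_U$ has the form $g_1^{e_1}\cdots g_h^{e_h}$. For any $m\geq 1$, the algebra $kQ_U/I^m$ is then spanned by the products $(g_1-1)^{i_1}\cdots(g_h-1)^{i_h}$ with $0\leq i_1,\dots,i_h<m$. It follows that
\begin{equation}\label{upper}
\dim Y_j\leq r(n^2j)^h.
\end{equation}
As $n=h+1$, the inequalities (\ref{lower}) and (\ref{upper}) contradict each other for large $j$.
\end{proof}

We do not know whether every finitely generated, residually finite, good soluble group has finite rank. The proof above depends on the quotient of $G$ by an abelian normal subgroup having a noetherian completed group algebra, which is not available in general. The analogous problem for soluble pro-$p$ groups with finite cohomology is a question of P.~Kropholler \cite[Open Question 6.12.1]{rz}.

\end{document}
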